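\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{times}

\newcommand{\pp}{{\mathbb P}}
\DeclareMathOperator{\Bs}{Bs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{notn}[thm]{Notation}

\begin{document}

\title{Almost maximal growth: short proofs and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a finite set of points in projective space whose $h$-vector takes the values $k, k-1$ in degrees $n, n+1$, with $2 \leq k \leq n$, and whose artinian reduction has no base locus in degree $n$. Chiantini and Migliore showed that the points of $Z$ on one plane account for the whole $h$-vector from degree $n$ on. We give a short proof, by slicing $Z$ with parallel planes. Their statement also says that the $h$-vector of the remaining points vanishes from degree $n-1$ on. We show by example that this is false, and we prove the optimal version, with $n$ in place of $n-1$. We also obtain their theorems on the dimension of the base locus from a single induction, which applies to growth any amount below Macaulay's bound. The only theorem on Hilbert functions that we quote is Green's hyperplane restriction theorem.
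\end{abstract}

\maketitle
\thispagestyle{empty}

\tableofcontents

\section{Introduction}

Fix an algebraically closed field $K$, with no restriction on the characteristic, and let $A = S/J$ be the quotient of $S = K[x_1,\dots,x_r]$ by a homogeneous ideal. Write $h_A(t) = \dim_K [A]_t$. Macaulay's bound for $h_A(n+1)$ depends only on $n$ and $h_A(n)$, and when it is attained, Gotzmann's persistence theorem \cite{Gotzmann} describes the base locus of $[J]_n$. For the artinian reduction of a finite set $Z \subset \pp^r$, this leads to the decompositions of $Z$ found by Davis \cite{davis} in the plane and by Bigatti, Geramita and Migliore \cite{BGM} in general.

Chiantini and Migliore \cite{CM} studied {\it almost maximal growth}, where $h_A(n+1)$ is one below the bound. Their principal result, \cite[Theorem 5.1]{CM}, concerns a set $Z$ whose $h$-vector takes the values $k, k-1$ in degrees $n, n+1$, with $2 \leq k \leq n$, and for which $[J]_n$ has no base locus. It produces a plane $\Lambda$ such that $Z$ and $Z \cap \Lambda$ have the same $h$-vector in degrees $\geq n$. Our main purpose is to give a simpler proof; see Theorem \ref{plane} in section \ref{bpf}.

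One clause of that theorem has to be corrected. It asserts that the $h$-vector of $Z \setminus \Lambda$ vanishes in degrees $\geq n-1$, and Example \ref{counterexample} gives twelve points in $\pp^4$ for which this fails in degree $n-1$. We prove the vanishing in degrees $\geq n$, and the same example shows that there is no further restriction on $Z \setminus \Lambda$. The rest of the theorem, and the resulting lower bound for the number of coplanar points, are proved as stated. (All references to \cite{CM} are to the arXiv version of March 2014; we have not compared it with the journal version.)

The proof in \cite{CM} has two parts. The first finds $r-2$ independent linear forms that annihilate $[A]_{n-1}$. We keep this idea, and reprove the statement in two paragraphs. The second and longer part passes from $A$ back to $Z$. It varies the hyperplane used for the reduction, obtains a line in each such hyperplane, shows with the canonical module that any two of these lines meet, puts them all in a plane by a lemma on linear spaces, and then compares Hilbert functions by diagram chases and sheaf cohomology. We replace all of this with one observation. If the $r-2$ forms are taken as affine coordinates, then in degrees $\geq n-1$ the Hilbert function of $Z$ is the sum of those of its slices by the planes on which these coordinates are constant. Every slice whose $h$-vector reaches degree $n$ contributes at least $1$ to the drop from $k$ to $k-1$, so there is only one such slice.

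The additivity comes from splitting a space of functions by the characteristic functions that stabilize it. This device is well known in coding theory (see \cite[\S 2]{Ran}, \cite{MZ}), and Dao and Suresh-Babu \cite[\S 3.1]{DS} have recently applied it to Hilbert functions of points and the Cayley--Bacharach property. What we add is that the linear forms of \cite{CM} supply such stabilizers.

The other general results of \cite{CM} that we revisit are Theorems 3.1 and 3.4 there. They say that for $h_A(n) > n$, almost maximal growth lowers the dimension of the base locus by at most one, compared with maximal growth. In section \ref{base locus} we prove that growth $\delta$ below the bound lowers it by at most $\delta$, as predicted in question (6) of \cite[\S 7]{CM}. The exact sequence is the one used in \cite{CM}, and in Green's proof of Macaulay's theorem \cite{Green}, but the statement for all $\delta$ can serve as its own induction hypothesis, and this removes the long analysis of cases. Bounds on growth that take regular sequences in $J$ into account are also the subject of the Eisenbud--Green--Harris conjecture \cite{EGH}; see \cite{Kuz} for recent results in characteristic zero and large initial degree.

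Sections \ref{base locus} and \ref{bpf} are independent of each other. Both rest on Green's theorem and on one elementary lemma, proved in section \ref{prelim}, which takes the place of the theorems of Macaulay and Gotzmann. We close with two questions.

\section{Preliminaries} \label{prelim}

For $A = S/J$ as above, $\Bs [J]_n \subset \pp^{r-1}$ denotes the common zero locus of the forms in $[J]_n$. The empty set has dimension $-1$. Note that $\Bs [J]_{n+1} \subseteq \Bs [J]_n$. For every linear form $\ell$, the exact sequence $0 \to S/(J:\ell)(-1) \to A \to S/(J,\ell) \to 0$ gives
\begin{equation} \label{ses}
h_A(t) = h_{S/(J:\ell)}(t-1) + h_{S/(J,\ell)}(t),
\end{equation}
and the first summand is $\dim \ell [A]_{t-1}$.

\begin{defn}
Given integers $c, n \geq 1$, there is a unique way to write
\begin{equation} \label{expansion}
c = \sum_{i=j}^n \binom{a_i+i}{i} \quad \hbox{with } 1 \leq j \leq n \hbox{ and } a_n \geq \dots \geq a_j \geq 0
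\end{equation}
(\cite[Lemma 4.2.6]{BH}). This is the {\it $n$-binomial expansion} of $c$. We put
\[
c^{\langle n \rangle} = \sum_{i=j}^n \binom{a_i+i+1}{i+1}, \qquad
c_{\langle n \rangle} = \sum_{i=j}^n \binom{a_i+i-1}{i}, \qquad
MG(c,n) = a_n,
\]
and $0^{\langle n \rangle} = 0_{\langle n \rangle} = 0$. Here $\binom{i-1}{i} = 0$.
\end{defn}

Macaulay's bound for $h_A(n+1)$ is $h_A(n)^{\langle n \rangle}$. The number $MG(c,n)$, called the MG-dimension in \cite{CM}, is the largest $d$ with $\binom{n+d}{n} \leq c$. In particular, $c_{\langle n \rangle} = 0$ if and only if $c \leq n$.

\begin{thm}[Green, {\cite[Theorem 1]{Green}}; see also {\cite[Theorem 4.2.12]{BH}}] \label{green}
If $x$ is a general linear form and $n \geq 1$, then $h_{A/xA}(n) \leq h_A(n)_{\langle n \rangle}$.
\end{thm}

For $h_A(n) \leq n$, the next lemma is a known consequence of the theorems of Macaulay and Gotzmann (see for instance \cite[Corollary 2.5]{Kl}). We prove it directly, with the commuting multiplication operators familiar from the solution of polynomial systems (cf. \cite{Mourrain}).

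\begin{lem} \label{drop}
Let $n \geq 1$, and assume that $x[A]_{n-1} = [A]_n$ for some linear form $x$. (By Green's theorem, this holds whenever $h_A(n) \leq n$.) Then $h_A(n+1) \leq h_A(n)$. The inequality is strict if $h_A(n) > 0$ and $[J]_{n+1}$ is basepoint free.
\end{lem}

\begin{proof}
Multiplying by $[S]_1$ gives $x[A]_n = [A]_{n+1}$, and hence the inequality. Suppose that $h_A(n+1) = h_A(n) > 0$, so that $\times x : [A]_n \to [A]_{n+1}$ is bijective. We will find a base point of $[J]_{n+1}$.

For $y \in [S]_1$, define an endomorphism $T_y$ of $[A]_{n+1}$ by $T_y(xa) = ya$. These endomorphisms commute, since $[A]_{n+1} = x^2[A]_{n-1}$ and $T_yT_z(x^2a) = yza$. Their transposes therefore have a common eigenvector $\psi \neq 0$. The eigenvalue depends linearly on $y$, so it equals $y(P)$ for some $P \in K^r$, and $x(P) = 1$. Thus
\[
\psi(ya) = y(P)\,\psi(xa) \quad \hbox{for all } y \in [S]_1,\ a \in [A]_n.
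\]
Replacing the factors of a monomial by $x$ one at a time, we get $\psi(F) = F(P)\,\psi(x^{n+1})$ for all $F \in [S]_{n+1}$. Since $\psi \neq 0$ we have $\psi(x^{n+1}) \neq 0$, and so every $F \in [J]_{n+1}$ vanishes at $P$.
\end{proof}

\section{The dimension of the base locus} \label{base locus}

In this section $J$ is an arbitrary homogeneous ideal. We first collect the arithmetic needed for the induction.

\begin{notn}
For $c, n \geq 1$, let $g_n(c) = c^{\langle n \rangle} - MG(c,n)$.
\end{notn}

\begin{lem} \label{arith}
Let $c, n \geq 1$ and $q = c_{\langle n \rangle}$.
\begin{itemize}
\item[(a)] The function $g_n$ is strictly increasing, and $g_n(c) \geq c$.
\item[(b)] If $q \geq 1$, then $c + g_n(q) = g_n(c) + 1$.
\item[(c)] If $n \geq 2$, then $c - q \geq 1$ and $g_{n-1}(c-q) \leq c$.
\end{itemize}
\end{lem}

\begin{proof}
Write $c$ as in (\ref{expansion}). The expansion of $c-1$ is obtained by applying the identity $\binom{a+j}{j} - 1 = \sum_{i=1}^j \binom{a-1+i}{i}$ to the last term, with $a = a_j$, and discarding zero terms. The same identity with $j+1$ in place of $j$ then gives
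\begin{equation} \label{jump}
c^{\langle n \rangle} - (c-1)^{\langle n \rangle} = \binom{a_j+j+1}{j+1} - \sum_{i=1}^j \binom{a_j+i}{i+1} = a_j + 1.
\end{equation}
Since $a_j \leq a_n$, it follows that
\begin{equation} \label{jump2}
g_n(c) \leq (c-1)^{\langle n \rangle} + 1.
\end{equation}

(a) Let $c \geq 2$. If $j < n$ then $MG(c-1,n) = MG(c,n)$. If $j = n$ then $MG(c-1,n) = MG(c,n) - 1$ and $a_j \geq 1$. Either way, (\ref{jump}) gives $g_n(c) > g_n(c-1)$. Finally, $g_n(1) = 1$.

(b) We have $MG(q,n) = a_n - 1$ and $q^{\langle n \rangle} = \sum_i \binom{a_i+i}{i+1}$, which equals $c^{\langle n \rangle} - c$ by Pascal's rule.

(c) Pascal's rule also gives $c - q = \sum_{i=j}^n \binom{a_i+i-1}{i-1} \geq 1$. If $j \geq 2$, this is an $(n-1)$-binomial expansion, so $g_{n-1}(c-q) \leq (c-q)^{\langle n-1 \rangle} = c$. If $j = 1$, the terms with $i \geq 2$ form the expansion of $c-q-1$. Then $(c-q-1)^{\langle n-1 \rangle} = c - a_1 - 1 < c$, and we apply (\ref{jump2}) to $c-q$ in degree $n-1$.
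\end{proof}

\begin{thm} \label{growth}
Let $n \geq 1$, let $c = h_A(n) \geq 1$ and let $e = \dim \Bs [J]_{n+1}$. Then
\[
h_A(n+1) \leq g_n(c) + e.
\]
\end{thm}

\begin{proof}
We use induction on $n+r$. Deleting a minimal generator of degree $n+1$ from $J$ raises $h_A(n+1)$ by one and raises $e$ by at most one. So we may assume that there is no such generator, and then $\Bs [J]_n = \Bs [J]_{n+1}$.

Let $x$ be a general linear form, $b = h_{A/xA}(n)$ and $q = c_{\langle n \rangle}$. If $b = 0$, the result follows from Lemma \ref{drop}, because $g_n(c) \geq c$. Otherwise $r \geq 2$, and $1 \leq b \leq q$ by Green's theorem. The hyperplane $x = 0$ meets the base locus in dimension $e' = \max\{e,0\} - 1$. By (\ref{ses}), the induction hypothesis for $A/xA$, and Lemma \ref{arith} (a) and (b),
\begin{align*}
h_A(n+1) & \leq \dim x[A]_n + g_n(b) + e' \\
& \leq c + g_n(q) + e' \ = \ g_n(c) + \max\{e,0\}.
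\end{align*}
We are done unless $e = -1$ and equality holds throughout, which requires $\dim x[A]_n = c$ and $b = q$.

Suppose that this happens. Then $[J]_n$ is basepoint free, so $n \geq 2$, since a basepoint free $[J]_1$ would give $c = 0$. The Hilbert function of $S/(J:x)$ takes the values $c-q$ and $c$ in degrees $n-1$ and $n$, and $[J:x]_n \supseteq [J]_n$ is basepoint free. By induction $c \leq g_{n-1}(c-q) - 1$, which contradicts Lemma \ref{arith} (c).
\end{proof}

\begin{cor} \label{defect}
Let $n \geq 1$ and $c = h_A(n) \geq 1$, and write $h_A(n+1) = c^{\langle n \rangle} - \delta$. Then
\[
MG(c,n) - \delta \leq \dim \Bs [J]_{n+1} \leq \dim \Bs [J]_n \leq MG(c,n).
\]
In particular, if $c \geq n+1$ and $\delta = 1$, then $\Bs [J]_n$ is non-empty, of dimension $MG(c,n) - 1$ or $MG(c,n)$.
\end{cor}

\begin{proof}
The first inequality is Theorem \ref{growth} and the second is clear. If $\Bs [J]_n$ has dimension $d \geq 0$, then $d+1$ general linear forms project it onto $\pp^d$. No non-zero polynomial of degree $n$ in these forms lies in $[J]_n$, so $c \geq \binom{n+d}{n}$, that is, $d \leq MG(c,n)$. For the last assertion, note that $c \geq n+1$ means $MG(c,n) \geq 1$.
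\end{proof}

\begin{rem}
The last assertion of Corollary \ref{defect} is Theorems 3.1 and 3.4 of \cite{CM} taken together. The first inequality is an equality when $J$ is generated by a regular sequence of $\delta \leq r$ forms of degree $n+1$.
\end{rem}

\section{Growth type $(\dots,k,k-1)$: finding the plane} \label{bpf}

Let $R = K[x_0,\dots,x_r]$, let $Z \subset \pp^r$ be a reduced finite set, and let $L$ be a linear form that vanishes at no point of $Z$, for instance a general one. We identify $R/(L)$ with $S$, and we set $J = (I_Z,L)/(L)$ and $A = S/J$. The Hilbert function of $A$ is the first difference $\Delta h_Z$ of the Hilbert function $h_Z$ of $R/I_Z$; this is the {\it $h$-vector} of $Z$. In the same way, for a subset $Y \subseteq Z$, the function $\Delta h_Y$ is the Hilbert function of $R/(I_Y,L)$, which is a quotient of $A$. We put $h_\emptyset = 0$.

\begin{thm} \label{plane}
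Assume that $\Delta h_Z(n) = k$ and $\Delta h_Z(n+1) = k-1$, where $2 \leq k \leq n$, and that $[J]_n$ is basepoint free. Then there is a plane $\Lambda$ such that $Z_1 = Z \cap \Lambda$ and $Z_2 = Z \setminus \Lambda$ satisfy
\[
\Delta h_{Z_1}(t) = \Delta h_Z(t) \quad \hbox{and} \quad \Delta h_{Z_2}(t) = 0 \qquad \hbox{for all } t \geq n.
\]
Moreover, $\Lambda$ is the only plane with $\Delta h_{Z \cap \Lambda}(n) = k$.
\end{thm}

\begin{proof}
Steps 1 and 2 are a condensed form of the first part of the argument in \cite[\S 5]{CM}.

\medskip

\noindent \underline{Step 1}: {\it For every $\ell \in [S]_1$, the space $\ell [A]_{n-1}$ is either $0$ or $[A]_n$.}

Otherwise both summands in $k = h_{S/(J:\ell)}(n-1) + h_{S/(J,\ell)}(n)$ are positive, and so both are at most $n-1$. The ideals $J:\ell$ and $(J,\ell)$ contain $J$, so they are basepoint free in degrees $\geq n$. By Lemma \ref{drop}, each summand drops in the next degree. Then (\ref{ses}) gives $h_A(n+1) \leq k-2$, a contradiction.

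\medskip

\noindent \underline{Step 2}: {\it The subspace $U = \{ \ell \in [S]_1 : \ell [A]_{n-1} = 0 \}$ has codimension at most $2$.}

It is enough to show that every $3$-dimensional subspace $W \subseteq [S]_1$ contains a non-zero element of $U$. On pairs $(\ell,\psi) \in W \times [A]_{n+1}^*$, the condition $\psi(\ell [A]_n) = 0$ amounts to $k$ bilinear equations. These define $k$ hyperplane sections of the Segre variety $\pp^2 \times \pp^{k-2}$, which has dimension $k$, so they have a solution with $\ell \neq 0$ and $\psi \neq 0$. Then $\ell [A]_n \neq [A]_{n+1}$, hence $\ell [A]_{n-1} \neq [A]_n$, and $\ell \in U$ by Step 1.

\medskip

\noindent \underline{Step 3}: {\it Slicing by parallel planes.}

We have $r \geq 2$ since $k \geq 2$. Choose coordinates so that $L = x_0$ and $x_3,\dots,x_r \in U$, and view $Z$ in the affine space $x_0 = 1$. Let $V_t$ be the space of functions $Z \to K$ given by polynomials of degree $\leq t$ in $x_1,\dots,x_r$. Then $\dim V_t = h_Z(t)$ and $[A]_t = V_t/V_{t-1}$. For $i \geq 3$ and $t \geq n-1$ we have $x_i [A]_t = 0$, which says that
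\[
x_i V_t \subseteq V_t.
\]
Let $\Lambda_1,\dots,\Lambda_s$ be the planes of the form $(x_3,\dots,x_r) = \hbox{constant}$ that meet $Z$. By interpolation, the characteristic function $\chi_j : Z \to K$ of $Z \cap \Lambda_j$ is a polynomial in $x_3,\dots,x_r$. Hence $\chi_j V_t \subseteq V_t$, and $V_t = \bigoplus_j \chi_j V_t$, for $t \geq n-1$. Restricting the functions to any subset $Y \subseteq Z$, we get $h_Y(t) = \sum_j h_{Y \cap \Lambda_j}(t)$ for $t \geq n-1$, and therefore
\begin{equation} \label{additive}
\Delta h_Y(t) = \sum_{j=1}^s \Delta h_{Y \cap \Lambda_j}(t) \qquad \hbox{for } t \geq n.
\end{equation}

\medskip

\noindent \underline{Step 4}: {\it Only one slice reaches degree $n$.}

By (\ref{additive}) with $Y = Z$,
\[
1 = \sum_{j=1}^s \left( \Delta h_{Z \cap \Lambda_j}(n) - \Delta h_{Z \cap \Lambda_j}(n+1) \right).
\]
Each $\Delta h_{Z \cap \Lambda_j}$ is the Hilbert function of a quotient of $A$, so Lemma \ref{drop} applies to it. The $j$-th term is thus positive if $\Delta h_{Z \cap \Lambda_j}(n) \neq 0$, and it is zero otherwise. So exactly one of the planes, call it $\Lambda$, has $\Delta h_{Z \cap \Lambda}(n) \neq 0$. The $h$-vectors of the other slices, and of their subsets, vanish in degrees $\geq n$, and (\ref{additive}) becomes
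\[
\Delta h_Y(t) = \Delta h_{Y \cap \Lambda}(t) \qquad \hbox{for all } Y \subseteq Z \hbox{ and } t \geq n.
\]
The choices $Y = Z$ and $Y = Z_2$ give the two equalities of the theorem. If $Y = Z \cap \Lambda'$ for a plane $\Lambda' \neq \Lambda$, then $Y \cap \Lambda$ lies on a line, so $\Delta h_Y(n) \leq 1 < k$.
\end{proof}

We recover the estimate of \cite[Corollary 5.7]{CM}.

\begin{cor}
Under the hypotheses of Theorem \ref{plane},
\[
|Z_1| \geq \binom{k+1}{2} + (k+1)(n-k+2) - 3.
\]
\end{cor}

\begin{proof}
Let $b_t = \Delta h_{Z_1}(t)$, so that $b_0 = 1$, $b_n = k$ and $b_{n+1} = k-1$. If $b_t \leq \min\{t,k\}$ for some $1 \leq t \leq n-1$, then repeated use of Lemma \ref{drop} gives $k \geq b_t \geq \dots \geq b_{n-1} > b_n = k$, which is absurd. So $b_t \geq \min\{t+1,k+1\}$ for $0 \leq t \leq n-1$, and summing gives $|Z_1| \geq \binom{k+1}{2} + (k+1)(n-k) + k + (k-1)$.
\end{proof}

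In \cite[Theorem 5.1]{CM} it is also claimed that $\Delta h_{Z_2}(n-1) = 0$. We now show that this can fail, and that in fact every set $Z_2$ allowed by Theorem \ref{plane} occurs.

\begin{ex} \label{counterexample}
Let $Z_1 \subset \pp^2$ satisfy the hypotheses of Theorem \ref{plane}, and let $Z_2 \subset \pp^m$ be any non-empty finite set with $\Delta h_{Z_2}(n) = 0$. Embed $\pp^2$ and $\pp^m$, with coordinates $u_i$ and $v_j$, as disjoint linear subspaces of $\pp^{m+3}$, and let $Z = Z_1 \cup Z_2$. The ideal $I_Z$ is generated by the products $u_iv_j$, the ideal of $Z_1$ in $K[u]$ and the ideal of $Z_2$ in $K[v]$. Hence $h_Z(t) = h_{Z_1}(t) + h_{Z_2}(t)$ for $t \geq 1$. Also, the base locus of $[I_Z]_n$ is the union of the corresponding base loci in $\pp^2$ and $\pp^m$, each of which misses a general hyperplane. So $Z$ satisfies the hypotheses of Theorem \ref{plane}. By uniqueness, $\Lambda$ is the given plane, and the set of points off $\Lambda$ is $Z_2$.

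Concretely, let $Z_1$ be the nine points of a transverse intersection of two plane cubics, and let $Z_2$ be three points on a line of $\pp^4$ that misses the plane. The $h$-vectors are
\[
\begin{array}{c|cccccc}
t & 0 & 1 & 2 & 3 & 4 & 5 \\ \hline
Z_1 & 1 & 2 & 3 & 2 & 1 & 0 \\
Z_2 & 1 & 1 & 1 & 0 & 0 & 0 \\
Z & 1 & 4 & 4 & 2 & 1 & 0
\end{array}
\]
and $I_Z$ is generated by six quadrics and three cubics. Here $n = 3$ and $k = 2$, the system $[J]_3$ is basepoint free, and $\Delta h_{Z_2}(n-1) = 1$.

This set also satisfies the other standing assumptions of \cite[\S\S 4--5]{CM}, which we did not need. Its $h$-vector ends in degree $n+1$, we have $3 \leq \Delta h_Z(1) \leq r$, and $J$ has no minimal generator of degree $n+1$. Finally, $A$ has no non-zero socle element in degree $n$ (equivalently, its canonical module has no minimal generator in its second degree), since the quotient by such an element would contradict Lemma \ref{drop}.
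\end{ex}

\begin{rem}
The argument for $\Delta h_{Z_2}(n-1) = 0$ in \cite{CM} shows that multiplication by a general $H \in [I_\Lambda]_1$ induces the zero map $[R/(I_{Z_2},L)]_{n-1} \to [A]_n$. But this map need not be injective, and in the example its source has dimension one. What does hold in degree $n-1$ is
\[
h_Z(n-1) = h_{Z_1}(n-1) + |Z_2|,
\]
as one sees by summing $\Delta h_Z(t) = \Delta h_{Z_1}(t)$ over $t \geq n$. That is, $Z_2$ imposes independent conditions on the forms of degree $n-1$ that vanish on $Z_1$.
\end{rem}

\section{Further questions}

The proofs above suggest two problems.

\begin{enumerate}
\item For which triples $(n,c,e)$ is the bound of Theorem \ref{growth} attained?

\item Suppose that $[J]_n$ is basepoint free and that the $h$-vector of $Z$ drops from $k \leq n$ in degree $n$ to $k-\delta > 0$ in degree $n+1$, with $\delta \geq 2$. The argument of Step 1 then no longer applies. What should replace the plane in Theorem \ref{plane}?
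\end{enumerate}

\end{document}
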